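\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\inv}{^{-1}}
\newcommand{\wB}{\widehat{B}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title{Multiplicity free contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

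\begin{abstract}
We extend Lerman's classification of compact contact toric manifolds
to multiplicity free actions of all compact connected Lie groups, and
to contact structures that need not be co-orientable. In particular we
determine exactly when the contact analogue of Delzant's conjecture
holds. We also give a cohomological classification that does not
assume compactness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to classify the completely integrable,
or multiplicity free, actions of a compact connected Lie group $G$ on
contact manifolds. The precise results are Theorem~\ref{main} for
compact manifolds and Theorem~\ref{general} for arbitrary ones.

When $G$ is a torus and the contact structure is co-oriented, the
compact case was settled by Lerman \cite[Theorem~2.18]{L}, following
Banyaga and Molino \cite{BM} and Boyer and Galicki \cite{BG}. Wolbert
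\cite{W} removed compactness, building on the work of Karshon and
Lerman \cite{KL}. Salazar and Sepe \cite{SS} introduced generically
locally free multiplicity free contact actions of non-abelian groups,
and classified contact isotropic realisations, which describe the
regular part of such an action. We are not aware of an earlier
classification for general $G$ that includes the singular orbits.

In symplectic geometry the corresponding problem is solved. Delzant
conjectured, and Knop \cite{Kn1} proved using a theorem of Losev
\cite{Lo}, that a compact multiplicity free Hamiltonian manifold is
determined by its moment polytope and by a lattice which encodes the
principal isotropy group. One would like the same statement for
contact manifolds, with the moment cone in place of the polytope. For
tori of dimension 2 and 3 it fails, as Lerman's list shows. We find
that for all other actions there is just one further source of
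failure, and we describe it completely. Here are two consequences.

\begin{theorem}\label{thm1.1}
Suppose the center of $G$ has dimension at most one; for example, $G$
is semisimple or unitary. Then a compact connected co-oriented
multiplicity free contact $G$-manifold is determined up to isomorphism
by its moment cone and its lattice.
\end{theorem}

\begin{theorem}\label{thm1.2}
Let $G=\SO(m+1)\times\bbT^k$ with $m\geq2$, $k\geq 0$. Consider the
compact connected co-oriented multiplicity free contact $G$-manifolds
that have the same moment cone and lattice as the co-sphere bundle of
$S^m\times\bbT^k$. Up to isomorphism there is only one if $k\neq2$.
If $k=2$ there are infinitely many, parametrized by $\Z$.
\end{theorem}

Our local input is Knop's work \cite{Kn1}, which we quote in
Section~\ref{sec-local}. Passing from local to global by means of a
sheaf of automorphisms is the method of \cite{HS,LT,L,Kn1}, and the
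use of gerbes for this purpose comes from \cite{Kn1,Kn2}. Knop's
argument ends with a vanishing theorem for the cohomology of this sheaf
over a convex set. The orbit space of a contact manifold misses the
vertex of the moment cone, and the vanishing theorem fails for it. We
compute the cohomology that survives, and we show by a separate
argument that the obstruction to existence is zero even when the group
containing it is not.

As in \cite{Kn1}, the answer is expressed through the weight monoids
and root systems of smooth affine spherical varieties. These varieties
are classified in \cite{KVS}, and their weight monoids are
characterized combinatorially in \cite{PVS}.

\subsection*{A note on notation}

We fix a maximal torus $T\subset G$, a closed Weyl chamber $\ft^*_+$
and an invariant inner product $(\cdot,\cdot)$ on $\fg\simeq\fg^*$. The
unit sphere of $\ft^*$ is $\bbS$, and $G_a$ is the centralizer of
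$a\in\ft^*$. We write $w_0$ for the longest element of the Weyl group,
$\eta^*=-w_0\eta$, and $2\rho^\vee$ for the sum of the positive coroots.
Weights are elements of the lattice $\Z_T^*\subset \ft^*$ dual to
$\Z_T=\ker(\exp:\ft\to T)$. An element of $\ft^*$ is {\bf central} if it
is fixed by $G$.

Given a subgroup $\Lambda\subset\Z_T^*$, we let $\fa^*$ be its real span,
$\fa$ the dual space, and $\Lambda^\vee\subset\fa$ the dual lattice. The
torus $A=\fa/\Lambda^\vee$ is a quotient of $T$. For a convex cone $D$
we put $E(D)=D\cap(-D)$.

If $\Psi:N\to\fg^*$ is a moment map, then the vector field $X_N$ induced
by $X\in\fg$ is the Hamiltonian vector field of $\langle\Psi,X\rangle$.
We denote by $\Psi_+(x)$ the point of $\ft^*_+$ conjugate to $\Psi(x)$.

\section{Multiplicity free actions on contact manifolds}

Let $N$ be a connected Hamiltonian $G$-manifold. There is a unique open
face $F$ of $\ft^*_+$ for which $G\cdot\Psi\inv(F)$ is dense, and
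$\Psi\inv(F)$ is a connected $T$-manifold \cite[Theorem~3.1]{LMTW}. The
{\bf lattice} $\Lambda$ of $N$ is the group of weights of $T$ that are
trivial on the kernel of this $T$-action. The manifold $N$ is {\bf
multiplicity free} if its principal orbits are coisotropic or,
equivalently, if the map $N/G\to\ft^*_+$ induced by $\Psi_+$ has
discrete fibers.

Now let $G$ act on a connected contact manifold $(M,\xi)$. If $\xi$ is
co-oriented, let $S$ be the positive component of
$\xi^\circ\smallsetminus0\subset T^*M$. If $\xi$ is not co-orientable,
let $S=\xi^\circ\smallsetminus0$. In both cases $S$ is a connected
Hamiltonian $G$-manifold, with symplectic form $-d\lambda$ and moment
map $\langle\Psi,X\rangle=\lambda(X_S)$, where $\lambda$ is the
tautological 1-form.

\begin{definition}
The contact $G$-manifold $M$ is {\bf multiplicity free} if $S$ is. Its
{\bf lattice} is that of $S$, and its {\bf moment cone} is
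$C=\Psi_+(S)\cup\{0\}$. An {\bf isomorphism} is an equivariant
contactomorphism, required to preserve co-orientations if these are
given.
\end{definition}

For an effective torus action, multiplicity free means
$\dim M+1=2\dim G$, so we recover contact toric manifolds.

\begin{definition}
Let $K$ be the centralizer of a point of $\ft^*_+$. A pair
$(D,\Lambda)$ is {\bf smooth for} $K$ if there is a smooth affine
spherical $K^\C$-variety such that the highest weights of its
coordinate ring generate the convex cone $D$ and the group $\Lambda$.
\end{definition}

To such a pair Knop attaches a root system in $\Lambda$, which we
recall in Theorem~\ref{knop}. We write $\Sigma(K,D,\Lambda)$ for its set
of simple roots. It is empty if $K=T$.

\begin{definition}[Good pairs]
A pair $(C,\Lambda)$ is {\bf good} if $C\subset\ft^*_+$ is a non-zero
convex polyhedral cone and, for every $0\neq a\in C$, the pair
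$(C+\R a,\Lambda)$ is smooth for $G_a$. For a good pair we put
$$
E=E(C),\quad
\Sigma=\bigcup_{0\neq a\in C}\Sigma(G_a,C+\R a,\Lambda),\quad
\Sigma_0=\{\sigma\in\Sigma\mid C\cap\sigma^\perp=E\}.
$$
\end{definition}

The subspace $E$ is central, since it lies in $\ft^*_+$. If $G=T$ and
$\Lambda=\Z_T^*$, then good pairs are the good cones of \cite{L}.

\begin{definition}
A lattice $\Lambda$ with $\Lambda^*=\Lambda$ is {\bf even} if
$\langle\chi,2\rho^\vee\rangle$ is even for all $\chi\in\Lambda$ with
$\chi^*=\chi$.
\end{definition}

Here is our main result. Co-oriented actions that factor through a
torus are omitted, since they are the subject of \cite{L}.

\begin{theorem}\label{main}
Compact connected multiplicity free contact $G$-manifolds are
classified as follows. In parts 1--3 the action does not factor
through a torus.

\smallskip
1. The moment cone and the lattice form a good pair $(C,\Lambda)$ with
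$C$ not central. Every such pair comes from a co-oriented manifold.

\smallskip
2. If $\dim E\neq2$, the co-oriented manifold with invariants
$(C,\Lambda)$ is unique up to isomorphism. If $\dim E=2$, the group
$\Z^{\Sigma_0}$ acts simply transitively on the set of isomorphism
classes of such manifolds.

\smallskip
3. A non-co-orientable manifold with invariants $(C,\Lambda)$ exists if
and only if $C^*=C$, $\Lambda^*=\Lambda$ and $\Lambda$ is even. Assume
this. If $\dim E=2$ and $\sigma^*\neq\sigma$ for some
$\sigma\in\Sigma_0$, there are countably infinitely many isomorphism
classes. Otherwise their number is
$$
\big[\{\chi\in\Lambda\mid\chi^*=-\chi\}:(1-*)\Lambda\big]\cdot
\#\Big\{J\subset\Sigma_1\ \Big|\ \sum_{\sigma\in J}\sigma\in(1+*)\Lambda\Big\},
$$
where $\Sigma_1$ is the set of $\sigma\in\Sigma$ such that
$\sigma^*=\sigma$ and $C\cap\sigma^\perp$ is not a line.

\smallskip
4. Suppose $G=\bbT^n$ acts effectively and $\xi$ is not co-orientable.
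Then $n\geq2$. If $n=2$, then $M=(\R/\pi\Z)\times\bbT^2$ and
$\xi=\ker(\cos kt\,d\theta_1+\sin kt\,d\theta_2)$ for a unique odd $k>0$.
If $n\geq3$, there are exactly $2^n$ manifolds, one for each principal
$\bbT^n$-bundle over $\RP^{n-1}$.
\end{theorem}

For non-compact manifolds the moment cone has to be replaced by the
orbit space.

\begin{definition}\label{datum}
An {\bf orbit datum} consists of a second countable Hausdorff space
$B$, a subgroup $\Lambda\subset\Z_T^*$, and a continuous map
$\psi:B\to\bbS\cap\ft^*_+$ with the following property. For each
$b\in B$, with $a=\psi(b)$, there is a cone $D_b\supset\R a$ such that
$(D_b,\Lambda)$ is smooth for $G_a$ and $\psi$ maps a neighborhood of $b$
homeomorphically onto a neighborhood of $a$ in $D_b\cap\bbS$.

The cone $D_b$ is determined by the germ of $\psi$. We put
$\Sigma_b=\Sigma(G_a,D_b,\Lambda)$ and
$$
B^\circ=\{b\mid D_b=\fa^*\},\qquad
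\wB=\{(b,\sigma)\in B\times\Lambda\mid\sigma\in\Sigma_b\}.
$$

A {\bf manifold over} $B$ is a $G$-manifold $M$ with an invariant contact
form $\alpha$ and a map $\pi:M\to B$ inducing a homeomorphism $M/G\to B$,
such that the components of $M$ are multiplicity free with lattice
$\Lambda$ and $(\Psi_\alpha)_+=\psi\circ\pi$. Here
$\langle\Psi_\alpha,X\rangle=\alpha(X_M)$. Isomorphisms over $B$ are
equivariant and preserve $\alpha$ and $\pi$.

An {\bf involution} of the datum is a homeomorphism $\iota$ of $B$ with
$\iota^2=1$ and $\psi\circ\iota=\psi^*$; we also require
$\Lambda^*=\Lambda$. A {\bf reversal} of a manifold over $B$ is an
equivariant diffeomorphism $\tau$ that covers $\iota$ and satisfies
$\tau^*\alpha=-\alpha$.
\end{definition}

We will see in Lemma~\ref{orbit} that a connected co-oriented
multiplicity free contact manifold is canonically a manifold over an
orbit datum, and that a non-co-orientable one is the same thing as a
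pair $(M,\tau)$ with $M$ connected and $\tau^2=1$. In
Section~\ref{sec-global} we construct from the datum an explicit sheaf
of abelian groups $\cA$ on $B$. An involution $\iota$ defines an action
of $\Gamma=\Z/2$ on $(B,\cA)$, and the central element
$z=\exp\rho^\vee$ of $G$ defines an invariant section of $\cA$.

\begin{theorem}\label{general}
Let $(B,\psi,\Lambda)$ be an orbit datum.

\smallskip
1. There exists a manifold over $B$. The group $H^1(B,\cA)$ acts simply
transitively on the isomorphism classes of manifolds over $B$, and
there is an exact sequence
\begin{equation}\label{les}
H^1(B,\Lambda^\vee)\to H^1(\wB,\Z)\to H^1(B,\cA)\to
H^2(B,\Lambda^\vee)\to H^2(\wB,\Z).
\end{equation}

\smallskip
2. Let $\iota$ be an involution. Isomorphism classes of pairs
$(M,\tau)$ over $(B,\iota)$ with $\tau^2=1$ correspond bijectively to
isomorphism classes of $\cA$-torsors equipped with a lift of $\iota$
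whose square is $z$. Such pairs exist if $\Lambda$ is even, and this
condition is necessary if $\iota$ has a fixed point. When they exist,
the equivariant cohomology group $H^1_\Gamma(B,\cA)$ acts simply
transitively on their isomorphism classes.
\end{theorem}

\begin{remark}
For a torus $\wB$ is empty, and part 1 is Wolbert's classification by
$H^2(B,\Lambda^\vee)$. We do not know a good pair for which $\Sigma_0$
has more than one element. The theorems do not depend on whether one
exists.
\end{remark}

\section{Local structure of multiplicity free contact manifolds}
\label{sec-local}

We begin by stating the symplectic results that we use. The first is
due to Brion \cite{Br}, Sjamaar \cite{Sj}, Losev \cite{Lo} and Knop; see
\cite[\S\S2, 3, 11]{Kn1}, in particular Lemma~2.3 and Theorem~2.4 there.

\begin{theorem}\label{local}
Let $N$ be a connected multiplicity free Hamiltonian $G$-manifold with
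lattice $\Lambda$.
\begin{enumerate}
\item Let $x\in N$ and $a=\Psi_+(x)$. There is a cone $D$, with
$(D,\Lambda)$ smooth for $G_a$, such that $\Psi_+$ maps a neighborhood of
$G\cdot x$ in $N/G$ homeomorphically onto a neighborhood of $a$ in $a+D$.
The triple $(a,D,\Lambda)$ determines the germ of the Hamiltonian
$G$-manifold $N$ along $G\cdot x$.
\item Let $N^\circ$ be the dense open set of points where $D=\fa^*$. Then
$P=N^\circ\cap\Psi\inv(\ft^*_+)$ is a principal $A$-bundle over
$N^\circ/G$. A smooth map $v:N^\circ/G\to A$ defines an equivariant
diffeomorphism $g\cdot y\mapsto g\cdot(v(y)\cdot y)$, $y\in P$, of
$N^\circ$.
\item If $(D,\Lambda)$ is smooth for $K$, there are a closed subgroup
$H\subset K$ and a unitary $H$-module $V$ such that the symplectic
quotient $Y=(T^*K\times V)/\!/H$ is a multiplicity free $K$-manifold with
lattice $\Lambda$ and $(\Psi_Y)_+$ induces a homeomorphism $Y/K\to D$.
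\end{enumerate}
\end{theorem}

In (3) the cited statements give the homeomorphism near the vertex,
and it extends to all of $D$ by scaling. An automorphism of a
Hamiltonian manifold is an equivariant symplectomorphism preserving
the moment map.

\begin{theorem}[Knop {\cite[\S\S4, 9, 10]{Kn1}}]\label{knop}
In the situation of Theorem~\ref{local}(1), assume $\R a\subset D$. There
is a finite reduced root system $\Phi\subset\Lambda$, depending only on
$(G_a,D,\Lambda)$, whose Weyl group $W$ acts orthogonally on $\fa^*$, fixes
$a$, and has a closed chamber containing $D$. Let
$\Sigma(G_a,D,\Lambda)$ be the simple roots of this chamber. Then:
\begin{enumerate}
\item[(a)] The germs along $G\cdot x$ of smooth invariant functions are
the functions $h\circ\Psi_+$, with $h$ a $W$-invariant smooth germ at $a$
on $\fa^*$.
\item[(b)] The germs along $G\cdot x$ of automorphisms of $N$ are exactly
the continuous extensions of the diffeomorphisms defined by the maps
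$v=t\exp(dh)$, where $h$ is as in {\rm(a)} and $t\in A$ lies in the kernel
of every root in $\Phi$.
\item[(c)] At a nearby point $x'$ the simple roots are those of $x$ that
are orthogonal to $\Psi_+(x')$.
\end{enumerate}
\end{theorem}

Knop describes the automorphisms as the smooth, closed,
$\Phi$-equivariant maps $v$ to $A$; see also \cite[Part~1]{Kn2}. Writing
$v=v(a)\exp(dh)$ with $dh(a)=0$ gives the form (b).

\begin{remark}\label{intrinsic}
Properties (a) and (b) determine $\Phi$. Indeed, by Taylor expansion at
$a$, a polynomial $p$ on $\fa^*$ is $W$-invariant exactly when
$p\circ\Psi_+$ is smooth. This determines $W$. The constant maps $v$ that
define automorphisms form the annihilator of $\Z\Phi$. Finally, roots are
primitive in $\Z\Phi$.
\end{remark}

We now turn to contact manifolds. The non-vanishing in the next lemma
is \cite[Lemma~2.12]{L} for tori, and is in \cite{SS} for generically
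locally free actions.

\begin{lemma}\label{orbit}
Let $M$ be a connected multiplicity free contact $G$-manifold. Then
$\Psi$ does not vanish on $S$, and $\widetilde M=\{\|\Psi\|=1\}$, with the
form $\alpha=\lambda|_{\widetilde M}$, is a manifold over an orbit datum
$B=\widetilde M/G$.

If $M$ is co-oriented then $\widetilde M=M$. Otherwise
$M=\widetilde M/\tau$, where $\tau$ is the reversal given by
multiplication by $-1$. Conversely, a connected manifold over $B$ with a
reversal of order two arises in this way from its quotient.
\end{lemma}

\begin{proof}
Since $G$ is compact, it preserves a norm on $\xi^\circ$, so the points of
a ray in $S$ lie in distinct orbits. If $\Psi$ vanished at a point, it
would vanish on the ray through that point. This contradicts
Theorem~\ref{local}(1).

Hence $S=\widetilde M\times\R_{>0}$ and $S/G=B\times\R_{>0}$, with
$\Psi_+(b,t)=t\psi(b)$. The cone $D$ at $(b,1)$ contains $\pm a$, where
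$a=\psi(b)$, so $a+D=D$. Restricting Theorem~\ref{local}(1) to the unit
sphere gives the condition in Definition~\ref{datum}.

Multiplication by $-1$ changes the signs of $\lambda$ and $\Psi$. It
therefore changes $\Psi_+$ to $\Psi_+^*$ and $\Lambda$ to $\Lambda^*$, so in
the non-co-orientable case it is a reversal. Conversely, a reversal
satisfies $\Psi_\alpha\circ\tau=-\Psi_\alpha$, so it has no fixed points.
If it has order two, the quotient map is the co-orientation cover.
\end{proof}

The construction is canonical. Thus isomorphisms of contact
$G$-manifolds are the same as equivariant diffeomorphisms of the
manifolds $\widetilde M$ that preserve $\alpha$ and, in the
non-co-orientable case, commute with $\tau$.

If $M$ is a manifold over an open set $U\subset B$, then
Theorem~\ref{local}(2) gives a principal $A$-bundle
$P(M)\to U^\circ=U\cap B^\circ$. A {\bf framing} of $M$ is a continuous
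section of $P(M)$.

\begin{lemma}[Standard models]\label{model}
Let $(D,\Lambda)$ be smooth for $K$. Let $O$ be the set of $\eta\in D$ with
$(\eta,\beta)>0$ for all simple roots $\beta$ of $G$ that are not roots of
$K$. Then $B(K,D)=O\cap\bbS$ is an orbit datum, and there is a framed
manifold over it.
\end{lemma}

\begin{proof}
Take $Y$ as in Theorem~\ref{local}(3). The tautological form on $T^*K$ and
the radial primitive on $V$ induce an invariant primitive $\lambda_Y$ of
minus the symplectic form, with
$\lambda_Y(X_Y)=\langle\Psi_Y,X\rangle$. Let $Y_O\subset Y$ be the open set
lying over $O$. The 1-form
$\langle\Psi_Y,g\inv dg\rangle+\lambda_Y$ on $G\times Y_O$ descends to a
form $\lambda$ on $N=G\times_KY_O$. We have $O\subset\ft^*_+$, and
$G_\eta\subset K$ for $\eta\in O$. So $-d\lambda$ is symplectic: this is
symplectic induction, the inverse of the cross-section construction
\cite[\S41]{GS}. The moment map satisfies
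$\langle\Psi,X\rangle=\lambda(X_N)$. The manifold $N$ is multiplicity free
with lattice $\Lambda$, and $\Psi_+$ identifies $N/G$ with $O$.

The vector field $Z$ with $d\lambda(Z,\cdot)=\lambda$ satisfies
$Z\Psi=\Psi$. Hence $M=\{\|\Psi\|=1\}$ is a hypersurface of contact type,
and the flow of $Z$ identifies a neighborhood of $M$ with an open subset
of its symplectization. So $M$ is a manifold over $O\cap\bbS$. The bundle
$P(M)$ is the restriction of a principal bundle over the interior of $O$
in $\fa^*$. That interior is convex, so the bundle is trivial.
\end{proof}

In particular every point $b$ of an orbit datum has a neighborhood
carrying a manifold, since $\psi$ identifies a neighborhood of $b$ with an
open subset of $B(G_{\psi(b)},D_b)$.

\begin{lemma}\label{unique}
Any two manifolds over $B$ are isomorphic over a neighborhood of any
given point $b\in B$.
\end{lemma}

\begin{proof}
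Call them $(M_0,\alpha_0)$ and $(M_1,\alpha_1)$. By
Theorem~\ref{local}(1) their symplectizations are isomorphic as
Hamiltonian manifolds near the orbits over $(b,1)$. The isomorphism
preserves $\Psi_+$. It therefore restricts to an equivariant
diffeomorphism $F$ from $M_0$ to $M_1$ over a neighborhood of $b$.

The form $F^*\alpha_1-\alpha_0$ is closed and vanishes on all vectors
$X_{M_0}$. On a tubular neighborhood of the orbit it thus equals $df$ for
an invariant function $f$. Since $\|\Psi_{\alpha_0}\|=1$, the Reeb field
$R$ of $\alpha_0$ is given at $x$ by the infinitesimal action of
$\Psi_{\alpha_0}(x)\in\fg^*\simeq\fg$. So $fR$ is invariant and tangent to
orbits, and $L_{fR}\alpha_0=df$. Its time one flow $\varphi$ satisfies
$\varphi^*\alpha_0=\alpha_0+df$. Then $F\circ\varphi\inv$ is the required
isomorphism.
\end{proof}

\section{Properties of orbit data}

By central projection, an orbit datum is locally homeomorphic to a
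convex set. So $B$ is a topological manifold with boundary, and its
interior is $B^\circ$. Every point has arbitrarily small neighborhoods
$U$ with $U^\circ$ contractible.

\begin{lemma}\label{walls}
The projection $q:\wB\to B$ is closed and has finite fibers, and $\wB$ is a
topological manifold with boundary. Let $Q$ be a component of $\wB$, and
regard its interior $Q^\circ$ as a subset of $B$. Then $K=G_{\psi(b)}$ and
$D=D_b$ are independent of $b\in Q^\circ$. Moreover
$\psi(Q^\circ)\subset E(D)$, and $\psi$ restricts to a local homeomorphism
from an open neighborhood of $Q^\circ$ in $B$ to $B(K,D)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{knop}(c), over a neighborhood of $b$ the space $\wB$ is the
disjoint union, over $\sigma\in\Sigma_b$, of neighborhoods of $a=\psi(b)$
in the sets $D_b\cap\sigma^\perp\cap\bbS$. This proves the first sentence.
As $(\sigma,\cdot)\geq0$ on $D_b$, the cone $D_b\cap\sigma^\perp$ is a face
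of $D_b$. The point $(b,\sigma)$ is interior exactly when this face is a
linear space, that is, when it equals $E(D_b)$.

In that case nearby points $b'$ of $Q$ have $a'=\psi(b')\in E(D_b)$, so
$D_{b'}=D_b+\R a'=D_b$. The subspace $E(D_b)$ lies in a Weyl chamber of
$G_a$, so it is fixed by $G_a$. Hence $G_a\subset G_{a'}$, and the opposite
inclusion holds because $a'$ is near $a$. Since $Q^\circ$ is connected, $K$
and $D$ are constant on it. For the last assertion take the union of
small neighborhoods, as in Definition~\ref{datum}, of the points of
$Q^\circ$.
\end{proof}

For the next lemma we use the local-to-global principle for convexity
in the following form \cite{BK}. Suppose a proper map from a connected
Hausdorff space to an affine space takes some neighborhood of each point
homeomorphically onto a convex set. Then its image is convex and its
fibers are connected. Chiang and Karshon \cite{CK} used this principle for
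torus actions on contact manifolds.

\begin{lemma}\label{convex}
Let $(B,\psi,\Lambda)$ be a compact connected orbit datum with $\fa^*$ not
central. Then $\psi$ is an embedding, and
$(C,\Lambda)$ is a good pair, where $C=\R_{\geq0}\,\psi(B)$.
\end{lemma}

\begin{proof}
If $\dim\fa^*=1$ then $B$ is a point and $C$ is a ray, so assume
$\dim\fa^*\geq2$. Choose a simple root $\beta$ of $G$ that is not orthogonal
to $\fa^*$, and let $B_+=\{b\mid(\beta,\psi(b))>0\}$. Since
$(\beta,\psi)\geq0$ on $B$, we have $B^\circ\subset B_+$. So $B_+$ is
connected and dense. The map $\psi/(\beta,\psi)$ from $B_+$ to the affine
hyperplane $\{(\beta,\cdot)=1\}$ of $\fa^*$ is proper, and the principle
above applies to it. Its fibers are discrete. Therefore $\psi|_{B_+}$ is an
embedding and $\R_{>0}\,\psi(B_+)$ is convex. The closure of this cone is
$C$, so $C$ is convex.

Let $a\in\psi(B)$ and let $\Omega$ be a small open ball in $\bbS$ around $a$.
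By convexity $\psi\inv(\Omega)\cap B_+$ is connected, and hence so is the
closure of $\psi\inv(\Omega)$. As $\Omega$ shrinks, these compact connected
sets decrease to $\psi\inv(a)$. This fiber is thus connected and
discrete. So $\psi$ is injective, and is an embedding.

It follows that $C$ coincides with $D_b$ near $\psi(b)$, and so
$C+\R\psi(b)=D_b$. Cover $B$ by finitely many neighborhoods, of points
$b_i$, on which this coincidence holds. Put $C'=\bigcap D_{b_i}$. Then
$C\cap\bbS$ is open and closed in the connected set $C'\cap\bbS$. Hence
$C=C'$ is polyhedral.
\end{proof}

\begin{lemma}\label{faces}
Let $(C,\Lambda)$ be a good pair with $C$ not central. The orbit datum
$B=C\cap\bbS$ is contractible, and
$$
\wB=\bigsqcup_{\sigma\in\Sigma}B_\sigma,\qquad B_\sigma=B\cap\sigma^\perp .
$$
The set $B_\sigma$ is the unit sphere of $E$ if $\sigma\in\Sigma_0$, and is
contractible otherwise.
\end{lemma}

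\begin{proof}
If a closed convex cone is not a linear space, its intersection with
$\bbS$ is contractible: contract linearly to a point $u$ of the cone such
that $-u$ is not in the cone, and normalize. This applies to $C$ and to
all its faces other than $E$.

Let $\sigma\in\Sigma$. Then $C\cap\sigma^\perp$ is a face of $C$. By
Theorem~\ref{knop}(c) the non-empty set $\{b\mid\sigma\in\Sigma_b\}$ is open
and closed in $B_\sigma$. So the two are equal unless the face is the line
$E$. In that case both points of $B_\sigma$ have $\Sigma_b=\Sigma(G,C,\Lambda)$,
and the sets are again equal.
\end{proof}

\section{From local to global}\label{sec-global}

Fix an orbit datum. Let $\cC$ be the sheaf of functions $g$ on $B$ such that
$g\circ\pi$ is smooth for one, hence by Lemma~\ref{unique} for every,
locally defined manifold over $B$. It is a fine sheaf. For $X\in\fa$ put
$\ell_X=\langle\psi,X\rangle$. Let $\cF$ be the sheaf of functions which
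near each point $b$ have the form
\begin{equation}\label{F}
f=g+\ell_X,\qquad g\in\cC_b,\quad
\langle\sigma,X\rangle\in\Z\ \text{ for all }\sigma\in\Sigma_b .
\end{equation}
We embed the constant sheaf $\Lambda^\vee$ in $\cF$ by $X\mapsto\ell_X$, and
define
$$
\cA=\cF/\Lambda^\vee .
$$
Locally a function $f$ on $B$ extends to a homogeneous function of degree
one on a cone in $\fa^*$. We write $df:B^\circ\to\fa$ for the differential of
this extension. By Euler's formula $f=\langle\psi,df\rangle$ on $B^\circ$, so
$df$ determines $f$.

For tori $\cF=\cC$, and the next result is \cite[Proposition~5.3]{L}.

\begin{proposition}\label{sheaf}
The integers $\langle\sigma,X\rangle$ in \eqref{F} define an exact sequence
\begin{equation}\label{ses}
0\to\cC\to\cF\to q_*\Z\to0 .
\end{equation}
Hence $H^i(B,\cF)=H^i(\wB,\Z)$ for $i>0$. For every manifold $M$ over an open
subset of $B$, the map $f\mapsto\exp(df)$ identifies $\cA$ with the sheaf of
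automorphisms of $M$. Isomorphisms of manifolds respect these
identifications.
\end{proposition}

\begin{proof}
By Theorem~\ref{knop}(a) and Remark~\ref{intrinsic}, $\ell_X$ lies in $\cC_b$
if and only if $X$ is fixed by $W$, that is, if and only if
$\langle\sigma,X\rangle=0$ for all $\sigma\in\Sigma_b$. So the map
$\cF\to q_*\Z$ is well defined and has kernel $\cC$. It is onto because
$\Sigma_b$ is linearly independent. The statement on cohomology follows,
as $\cC$ is fine and $q$ is closed with finite fibers.

Let $f$ be as in \eqref{F}. The homogeneous extension of $g$ defines a
smooth invariant function on the symplectization $S$ of $M$. By
Theorem~\ref{knop}, $\exp(df)=\exp(X)\exp(dg)$ extends to an automorphism of
$S$ near the orbit over $(b,1)$. On a dense set, and hence everywhere, this
automorphism preserves the vector field generating the dilations. So it
preserves $\lambda$ and restricts to an automorphism of $M$. If it is the
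identity, then $df$ takes values in $\Lambda^\vee$. Thus $df$ is a constant
$X'\in\Lambda^\vee$ near $b$, and $f=\ell_{X'}$.

Conversely, lift a germ of an automorphism of $M$ to $S$, and write the lift
as $t\exp(dh)$ by Theorem~\ref{knop}(b). The lift commutes with dilations,
so $dh$ is constant along rays in the interior of $D_b$. This says that
$\langle\eta,dh(\eta)\rangle-h(\eta)$ has zero differential there. After
adding a constant to $h$, we may therefore assume that $h$ is homogeneous of
degree one on $D_b$ near $\psi(b)$. Write $t=\exp X$. Then
$f=h\circ\psi+\ell_X$ is of the form \eqref{F}, and it induces the given
germ.

Finally, an isomorphism restricts to a map of the principal bundles
$P(M)$, so it commutes with $\exp(df)$.
\end{proof}

We use the following facts about gerbes \cite[Chapter~IV]{Gi}. Suppose a
stack has objects locally, any two objects are locally isomorphic, and the
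automorphism sheaves are compatibly identified with an abelian sheaf
$\mathcal B$. Then the stack has a class in $H^2(\mathcal B)$, natural under
pullback, which vanishes exactly when there is a global object. If there
is one, $H^1(\mathcal B)$ acts simply transitively on the isomorphism classes
of global objects.

Manifolds over open subsets of $B$ form such a gerbe, with $\mathcal B=\cA$.
The group $H^2(B,\cA)$ need not vanish. To show that the class does, we add
framings.

\begin{proposition}\label{exist}
There is a framed manifold over every orbit datum.
\end{proposition}

\begin{proof}
Define a morphism $(M,s)\to(M',s')$ of framed manifolds over $U$ to be a pair
$(\varphi,u)$, where $\varphi$ is an isomorphism and $u:U^\circ\to\fa$ is a
continuous map with $\varphi\circ s=\exp(u)\cdot s'$. Under composition the
maps $u$ are added.

These categories form a stack. Indeed, given gluing data
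$(\varphi_{ij},u_{ij})$, we glue the manifolds by the $\varphi_{ij}$. Using a
partition of unity we write $u_{ij}=u_i-u_j$, and then the sections
$\exp(u_i)s_i$ glue as well. Objects exist locally by Lemma~\ref{model}. They
are locally isomorphic by Lemma~\ref{unique}, because for $U^\circ$
contractible every map $U^\circ\to A$ has a logarithm.

Let $(\varphi,u)$ be an automorphism. Locally $\varphi=\exp(df)$, and then
$u-df$ is a constant in $\Lambda^\vee$ if $U^\circ$ is connected. So there is a
unique section $f$ of $\cF$ with $df=u$. Thus we have a gerbe with automorphism
sheaf $\cF$, and a class
$$
o(B)\in H^2(B,\cF)=H^2(\wB,\Z).
$$

It suffices to show that $o(B)$ vanishes on each component $Q$ of $\wB$. Since
$Q^\circ\hookrightarrow Q$ is a homotopy equivalence, we may restrict further
to $Q^\circ$. By Lemma~\ref{walls}, $\psi$ maps a neighborhood $U$ of $Q^\circ$
in $B$ to some $B(K,D)$ by a local homeomorphism. Pulling back the standard
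model gives a framed manifold over $U$. Hence $o(U)=0$, and so $o(B)$ vanishes
on $Q^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(1)]
The gerbe of manifolds has a global object by Proposition~\ref{exist}. This
gives the first two assertions. The sequence \eqref{les} is the cohomology
sequence of $0\to\Lambda^\vee\to\cF\to\cA\to0$, combined with
Proposition~\ref{sheaf}.
\end{proof}

For the rest of the section let $\iota$ be an involution of the datum. If
$(M,\alpha,\pi)$ is a manifold over $U$, then $(M,-\alpha,\iota\circ\pi)$ is a
manifold over $\iota(U)$. It has the same invariant functions and the same
automorphisms. So $\iota$ preserves $\cC$, and $\Sigma_{\iota b}=\Sigma_b^*$ by
Remark~\ref{intrinsic}.

Let $\Gamma$ act on $\cF$ by $f\mapsto-f\circ\iota$. This replaces $df$ by
$w_0\,df\circ\iota$. The induced action on $\Lambda^\vee$ is by $w_0$. The
sequence \eqref{ses} becomes equivariant if $\Gamma$ acts on $\wB$ by
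$(b,\sigma)\mapsto(\iota b,\sigma^*)$ and on the coefficients by $-1$. We denote
these coefficients by $\Z_-$. As $\cC$ is a fine sheaf of real vector spaces,
its equivariant cohomology (in the sense of \cite[Chapter~V]{Gr}) vanishes in
positive degrees. Therefore
\begin{equation}\label{equivF}
H^i_\Gamma(B,\cF)=H^i_\Gamma(\wB,\Z_-)\qquad(i>0).
\end{equation}

Let $\nu\in G$ represent $w_0$, and let $\tau$ be a reversal of $M$. The map
$\kappa(y)=\nu\cdot\tau(y)$ preserves $P(M)$, covers $\iota$, and satisfies
\begin{equation}\label{kappa}
\kappa(t\cdot y)=w_0(t)\cdot\kappa(y),\qquad\kappa^2=\nu^2\tau^2 .
\end{equation}
On automorphisms, conjugation by $\tau$ equals conjugation by $\kappa$. By
\eqref{kappa} it is the action of $\Gamma$ on $\cA$ just defined.

\begin{lemma}\label{twisted}
Let $Q$ be either a contractible $\Gamma$-manifold, possibly with boundary, or
a sphere with the antipodal action. Then $H^2_\Gamma(Q,\Z_-)\to H^2(Q,\Z)$ is
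injective. If $Q$ is connected, the map
$\Z/2=H^1(\Gamma,\Z_-)\to H^1_\Gamma(Q,\Z_-)$ is an isomorphism. If $Q=S^0$ then
$H^1_\Gamma(Q,\Z_-)=0$.
\end{lemma}

\begin{proof}
In the contractible case the groups $H^i_\Gamma(Q,\Z_-)$ are computed by the
cellular cochain complex
$\Z\xrightarrow{2}\Z\xrightarrow{0}\Z\xrightarrow{2}\cdots$ of $\RP^\infty$. For
$Q=S^d$ they are computed by its truncation in degree $d$. This gives the
statements on $H^1$. The group $H^2_\Gamma$ is zero except for $Q=S^2$, when it
is $\Z$. The kernel of the map to $H^2(Q,\Z)$ is killed by $2$, by the
transfer, so it is zero.
\end{proof}

\begin{proposition}\label{exist2}
Let $\nu$ represent $w_0$, and let $c$ be a central element of $G$ such that
$\nu^2c$ maps to $1\in A$. Then there is a manifold over $B$ with a reversal
$\tau$ such that $\tau^2=c$.
\end{proposition}

\begin{proof}
We work on the site of second countable Hausdorff $\Gamma$-spaces $U$ with an
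equivariant local homeomorphism to $B$. Its cohomology is $H^*_\Gamma$. Each $U$
is an orbit datum with involution. Over $U$ consider triples $(M,s,\tau)$,
where $(M,s)$ is a framed manifold, $\tau$ is a reversal with $\tau^2=c$, and
$\kappa\circ s=s\circ\iota$. Morphisms are the pairs $(\varphi,u)$ as before for
which $\varphi$ commutes with the reversals and $u\circ\iota=w_0u$. This is again
a stack: in the gluing argument, average the $u_i$ over $\Gamma$.

Every $U$ is covered by spaces $\Gamma\times U_0$. Over such a space, triples are
equivalent to framed manifolds $(M,s)$ over $U_0$. Indeed, take
$(M,\alpha)\sqcup(M,-\alpha)$. Let $\tau$ be the identity from the first copy to
the second, and $c$ from the second to the first. Extend $s$ by $\kappa\circ s$;
this is consistent since $\kappa^2=\nu^2c$ acts trivially on $P$. So triples form
a gerbe with automorphism sheaf $\cF$. By \eqref{equivF} its class $o_\Gamma(B)$
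lies in $H^2_\Gamma(\wB,\Z_-)$. The image of this class in $H^2(\wB,\Z)$ is
$o(B)=0$.

Let $Q$ be a component of $\wB$, with root $\sigma$. If $\Gamma$ moves $Q$, then
$H^2_\Gamma(\Gamma\cdot Q,\Z_-)=H^2(Q,\Z)$, and the class vanishes there.
Otherwise $\sigma^*=\sigma$, and the datum $B'=B(K,D)$ of Lemma~\ref{walls} is
stable under $*$. The map $\psi$ is then an equivariant local homeomorphism from
an invariant neighborhood of $Q^\circ$ to $B'$. It sends $Q^\circ$ into
$Q'=B'\cap E(D)$.

All points of $Q'$ have centralizer $K$ and local cone $D$. So $Q'\times\{\sigma\}$
is an invariant subset of $\widehat{B'}$. If $K\neq G$, then $E(D)\cap O$ is a
convex cone not containing $0$, and $Q'$ is contractible. If $K=G$, then $Q'$ is
the unit sphere of a central subspace, on which $*=-1$. In both cases
Lemma~\ref{twisted} and $o(B')=0$ show that $o_\Gamma(B')$ vanishes on $Q'$. By
naturality $o_\Gamma(B)$ vanishes on $Q^\circ$. It then vanishes on $Q$, because an
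equivariant map that is a homotopy equivalence induces an isomorphism on
$H^*_\Gamma$. Thus $o_\Gamma(B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(2)]
The image of the standard Weyl element under a principal homomorphism
$\operatorname{SU}(2)\to G$ is a representative $\nu_0$ of $w_0$ with
$\nu_0^2=z$. The element $z$ is central, $z^2=1$, and
$\chi(z)=(-1)^{\langle\chi,2\rho^\vee\rangle}$. By Proposition~\ref{exist2} there
is a manifold $M_0$ over $B$ with a reversal $\tau_0$ such that $\tau_0^2=z$.

Sending $M$ to the sheaf of local isomorphisms $M_0\to M$ is an equivalence from
manifolds over $B$ to $\cA$-torsors. Under it, reversals $\tau$ correspond to the
lifts $\varphi\mapsto\tau\varphi\tau_0\inv$ of $\iota$. The square of this lift is
$\varphi\mapsto\tau^2\varphi z\inv$, which equals the action of $z$ exactly when
$\tau^2=1$. This is the asserted bijection. Two torsors with such lifts differ by
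a $\Gamma$-equivariant torsor, and equivariant torsors are classified by
$H^1_\Gamma(B,\cA)$.

The annihilator of the closed subgroup $\{t\,w_0(t)\mid t\in A\}$ of $A$ is
$\{\chi\in\Lambda\mid\chi^*=\chi\}$. So $\Lambda$ is even if and only if the image of
$z$ in $A$ has the form $t\,w_0(t)$. If it does, lift $t$ to $T$ and put
$\nu=t\nu_0$. Then $\nu^2=t\,w_0(t)z$ is trivial in $A$, and
Proposition~\ref{exist2} applies with $c=1$.

Conversely, suppose that $\tau^2=1$ and that $\iota$ fixes a point $b$. Near $b$ the
map $\psi$ conjugates $\iota$ to the linear map $*$ on $D_b\cap\bbS$. Averaging an
interior point with its image, we find a fixed point in $B^\circ$. Let $y\in P(M)$
lie over it, and define $\kappa$ using $\nu_0$. Then $\kappa(y)=t\cdot y$ for some
$t\in A$, and \eqref{kappa} gives $z\cdot y=\kappa^2(y)=w_0(t)t\cdot y$. Since $A$ acts
freely, $\Lambda$ is even.
\end{proof}

\begin{remark}
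The parity condition says that $\Lambda$ contains no highest weight of a
representation of quaternionic type. It is analogous to the obstruction given by
the Tits class to the existence of real forms of spherical varieties \cite{BoG}.
\end{remark}

\section{Proof of the main classification theorem}

The action factors through a torus if and only if the moment map of the commutator
subgroup vanishes, that is, if and only if $\fa^*$ is central.

\subsection{Proof of Theorem~\ref{main} (1)}

By Lemmas~\ref{orbit} and~\ref{convex} the pair $(C,\Lambda)$ is good, and the orbit
datum is $B=C\cap\bbS$. Conversely, for a good pair with $C$ not central,
$B=C\cap\bbS$ is a compact connected orbit datum. By Theorem~\ref{general}(1) there
is a manifold over it. This manifold is compact and connected because $B$ and $G$
are.

\subsection{Proof of Theorem~\ref{main} (2)}

Since $\psi$ is injective, every isomorphism between manifolds with invariants
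$(C,\Lambda)$ is an isomorphism over $B$. By Lemma~\ref{faces}, $B$ is contractible,
and \eqref{les} gives
$$
H^1(B,\cA)=H^1(\wB,\Z)=\bigoplus_{\sigma\in\Sigma_0}H^1(E\cap\bbS,\Z).
$$
This group is $\Z^{\Sigma_0}$ if $\dim E=2$, and zero otherwise. Now apply
Theorem~\ref{general}(1).

\subsection{Proof of Theorem~\ref{main} (3)}

By Lemma~\ref{orbit} we must classify pairs $(M,\tau)$ over $B=C\cap\bbS$ with
$\tau^2=1$. An involution of $B$ exists exactly when $C^*=C$ and $\Lambda^*=\Lambda$,
and it is then equal to $*$. If $\eta$ is interior to $C$, then so is $\eta+\eta^*$,
which is non-zero because $C$ is not a linear space. So the involution has a fixed
point. By Theorem~\ref{general}(2), pairs exist if and only if $\Lambda$ is even, and
they are then counted by $H^1_\Gamma(B,\cA)$.

Since $B$ is contractible, $H^i_\Gamma(B,\Lambda^\vee)=H^i(\Gamma,\Lambda^\vee)$. With
\eqref{equivF} we obtain an exact sequence
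$$
H^1(\Gamma,\Lambda^\vee)\xrightarrow{j}H^1_\Gamma(\wB,\Z_-)\to H^1_\Gamma(B,\cA)\to
H^2(\Gamma,\Lambda^\vee)\to H^2_\Gamma(\wB,\Z_-).
$$
By Lemmas~\ref{faces} and~\ref{twisted} the last group is torsion free, so the last
map is zero. By the same lemmas
$$
H^1_\Gamma(\wB,\Z_-)=(\Z/2)^{\Sigma_1}\oplus
\bigoplus_{\{\sigma,\sigma^*\},\ \sigma\neq\sigma^*}H^1(B_\sigma,\Z).
$$
The second summand is free of finite rank. It is non-zero exactly when $\dim E=2$ and
$*$ moves an element of $\Sigma_0$. The groups $H^i(\Gamma,\Lambda^\vee)$, $i>0$, are
finite. So $H^1_\Gamma(B,\cA)$ is countably infinite in that case, and otherwise has
order $|H^2(\Gamma,\Lambda^\vee)|\cdot|\operatorname{coker}j|$.

As $\Gamma$ acts on $\Lambda^\vee$ by $-*$, we have
$$
H^1(\Gamma,\Lambda^\vee)=\frac{\{X\mid X^*=X\}}{(1+*)\Lambda^\vee},\qquad
H^2(\Gamma,\Lambda^\vee)=\frac{\{X\mid X^*=-X\}}{(1-*)\Lambda^\vee},
$$
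and $j(X)=(\langle\sigma,X\rangle\bmod2)_{\sigma\in\Sigma_1}$. A lattice with an
involution is a direct sum of trivial, sign and regular representations. Decompose
$(\Lambda,*)$ in this way, and let $p$ be the number of sign summands. Then
$|H^2(\Gamma,\Lambda^\vee)|=2^p$, which is the first factor in the theorem.

The dual of $\operatorname{coker}j$ consists of the subsets $J\subset\Sigma_1$ whose
sum pairs evenly with every $*$-fixed $X\in\Lambda^\vee$. Checking on each of the three
kinds of summand, we see that a $*$-fixed element of $\Lambda$ has this property
exactly when it lies in $(1+*)\Lambda$. This gives the second factor.

\subsection{Proof of Theorem~\ref{main} (4)}

Here $*=-1$, $w_0=1$, $z=1$ and $\wB=\emptyset$. The involution $\iota$ is free, since
$\psi\circ\iota=-\psi$. In particular $B$ is not a point, so $n\geq2$. By
Theorem~\ref{general}(2) and \eqref{equivF}, the manifolds over $(B,\iota)$ exist and
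are classified by $H^1_\Gamma(B,\cA)=H^2(B/\Gamma,\Z^n)$.

Let $n=2$. An interval has no free involution, so $B$ is a circle and $\psi$ is a
covering. We may take $B=\R/2\pi\Z$ and $\psi(t)=(\cos kt,\sin kt)$ with $k>0$. The
involution covers a rotation, so it is translation by $\pi$, and $k$ is odd. Since
$H^2(B/\Gamma,\Z^2)=0$, the manifold in the statement is the only one with this datum.

Let $n\geq3$. By \cite[Theorem~4.2 and Lemma~4.3]{L}, $\psi$ is an embedding and $C$ is
convex. As $C=-C$, we get $C=\fg^*$, $B=B^\circ=S^{n-1}$ and $B/\Gamma=\RP^{n-1}$. The
group $H^2(\RP^{n-1},\Z^n)$ has $2^n$ elements. Take the projectivized cotangent bundle
$\bbT^n\times\RP^{n-1}$ as base point. The map $f\mapsto df$ sends
$0\to\Lambda^\vee\to\cF\to\cA\to0$ equivariantly to the exponential sequence of sheaves
of maps to $\fg$ and $G$. So the class of a manifold is the Chern class of the principal
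bundle $M\to\RP^{n-1}$. \qed

\section{Uniqueness and non-uniqueness of manifolds with a given moment cone}

\begin{proof}[Proof of Theorem~\ref{thm1.1}]
If the action does not factor through a torus, then $\dim E\leq1$ because $E$ is
central, and Theorem~\ref{main}(2) applies. If it does, then $\dim\fa^*=1$, so $B$ is a
point determined by $C$. Theorem~\ref{general}(1) then gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.2}]
Write a covector on $S^m\times\bbT^k$ as $(p,\eta)$. Then $\Psi_+=|p|\,\epsilon+\eta$,
where $\epsilon$ is a positive multiple of the highest weight of the standard
representation of $\SO(m+1)$. This map separates orbits. So the co-sphere bundle is
multiplicity free, with $C=\R_{\geq0}\,\epsilon\oplus\R^k$ and $E=\R^k$. For $k\neq2$ we
conclude by Theorem~\ref{main}(2).

Let $k=2$. The function $|p|$ is a linear function of $\Psi_+$, and it is not smooth
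where $p=0$. By Theorem~\ref{knop}(a) the set $\Sigma$ is not empty. By
Lemma~\ref{faces} it equals $\Sigma(G,C,\Lambda)$, so its elements are linearly
independent and orthogonal to $E$. Hence $\Sigma$ consists of a single multiple of
$\epsilon$, and $\Sigma_0=\Sigma$. Theorem~\ref{main}(2) gives a simply transitive action
of $\Z$.
\end{proof}

\begin{remark}
Some members of this family are familiar. Take $m=2$, and consider the Brieskorn
manifolds
$$
W_j=\{w\in\C^4\mid w_1^j+w_2^2+w_3^2+w_4^2=0,\ |w|=1\},\qquad j\geq1,
$$
with $\SO(3)$ acting on the last three coordinates. The function $w_1$ defines an
invariant open book. From it the construction of Bourgeois \cite{Bo} produces an
$\SO(3)\times\bbT^2$-invariant contact structure on $W_j\times\bbT^2$. The action is
generically free on a 7-manifold, hence multiplicity free, and the moment cone is the
half-space above. For $j=1,2$ the manifolds are $S^5\times\bbT^2$ and
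$S^2\times S^3\times\bbT^2$. Thus the moment cone and the lattice do not even determine
the homotopy type.
\end{remark}

\end{document}
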